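# Analytical theory of the collapse and revival of spatial coherence in non-equilibrium bosonic condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven-dissipative condensate need not become coherent monotonically. Recent experiments on exciton polaritons found transient oscillations of spatial coherence, followed by a steady coherent stage. Simulations linked the oscillations to population exchange between modes, but gave no law for their number or timing. Here, we derive both stages from the stochastic condensate-reservoir equations, in the limit of well-resolved, non-resonant trap modes and large occupation. For a continuous pump of any symmetric profile, we prove that the transient is a finite, explicitly computable sequence of plateaus. For the one-dimensional model of a thin ring pump, we obtain in closed form the number of coherence collapses and the threshold power and time of each. The collapses are complete and can be arbitrarily many. To leading order, their times do not depend on the pump power. After a strong pulse, each collapse has a hyperbolic-tangent shape, while the density decays monotonically at every point. None of these effects requires elastic interactions.

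## 1. Introduction

When a Bose gas is driven rapidly through its condensation threshold, many modes are amplified from noise at once. In an open system, the mode that grows fastest need not be the one that survives. The route to long-range order can therefore be much less direct than the final state suggests.

Exciton polaritons allow this route to be followed through the light they emit [1]. Early time-resolved studies measured the build-up of their spatial coherence [2,3]. Recently, Fabricante *et al.* [4] observed transient coherence oscillations (TCO) that give way to a quasi-steady state (QSS). In their pulsed experiment, the oscillations appear at about four times the condensation threshold. Stronger pumping makes them earlier and more numerous, but hardly moves the start of the QSS. Their one-dimensional simulations reproduce the oscillations and correlate them with changes in the modal populations.

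Mode switching itself is well known. It occurs as a function of pump power [5–7], and in time during condensation [8,9]. Gain competition can delay equilibration far from threshold [10], and multimode occupation lowers the fringe visibility [11]. Saltykova *et al.* [12] analyzed the relaxation-driven passage from a vortex to the ground state using a few-mode theory and simulations. To our knowledge, the number, thresholds and times of the coherence collapses have not been derived.

Here, we derive these quantities in a controlled limit of the model of Ref. [4], keeping the quantum noise, the dynamical reservoir and any finite number of modes. The method builds on stochastic averaging [13], on Lyapunov functions for resource competition [14], and on logarithmic-time limits developed for population dynamics [15,16] and gradient descent [17]. The results are asymptotic, and we report no experiments or simulations. All proofs are given in the Supplemental Document.

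## 2. Model details

We consider an inversion-symmetric hard-wall trap in one or two dimensions. Its real orthonormal modes $\phi_k$ have frequencies $\omega_k$ and parities $\pi_k=\pm1$. The field $\psi=\sum_{k=1}^Kc_k\phi_k$ and the reservoir density $n_R$ obey the truncated Wigner equations [4,18]

$$i\hbar\,d\psi=\Pi\Big[(i\beta-1)\frac{\hbar^2\nabla^2}{2m^*}+g_c|\psi|_W^2+g_Rn_R+\frac{i\hbar}{2}(Rn_R-\gamma_c)\Big]\psi\,dt+i\hbar\,dW,\tag{1}$$

$$\dot n_R=P-(\gamma_R+R|\psi|_W^2)\,n_R.\tag{2}$$

Here $\Pi$ projects onto the $K$ modes, and $|\psi|_W^2=|\psi|^2-\frac12\sum_k\phi_k^2$. The constants $g_c$ and $g_R$ describe elastic interactions, $R$ stimulated scattering, and $\beta$ energy relaxation. Mode $k$ decays at the rate $\gamma_k=\gamma_c+2\beta\omega_k$.

The reservoir occupies finitely many grid cells of volume $a$ at positions $\mathbf r_j$. The cells, the pump $P$ and the initial reservoir are inversion symmetric. The field starts in the Wigner vacuum. The noise satisfies $\langle dW_kdW_l\rangle=0$ and

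$$\langle dW_kdW_l^*\rangle=\tfrac12\Big[\gamma_k\delta_{kl}+Ra\sum_jn_R(\mathbf r_j)\phi_k(\mathbf r_j)\phi_l(\mathbf r_j)\Big]dt.$$

This differs from Ref. [4] in two ways. We use a mode cutoff, with the corresponding vacuum subtraction, and we include the noise that accompanies the $\beta$ loss. We assume $R\sum_k\phi_k^2\le\gamma_R$, so that spontaneous scattering into the retained modes does not dominate the reservoir decay.

The coherence $g^{(1)}(\mathbf r,\mathbf r',t)$ is the normally ordered correlator $C(\mathbf r,\mathbf r',t)$ divided by $\sqrt{C(\mathbf r,\mathbf r,t)C(\mathbf r',\mathbf r',t)}$. Inversion symmetry gives $C(\mathbf r,-\mathbf r)=C(-\mathbf r,\mathbf r)=C(\mathbf r,-\mathbf r)^*$. The mirror coherence measured in Ref. [4] is therefore real, and every change of its sign forces an exact zero of the visibility.

We work in the *resolved-mode limit*, in which all $\omega_k$ are multiplied by $\Omega\to\infty$ while $\gamma_k$, $\gamma_R$, $g_c$, $g_R$, $R$ and the pump stay fixed. We call the spectrum *non-resonant* if the $\omega_k$ are distinct and $\int\phi_k\phi_l\phi_{k'}\phi_{l'}=0$ whenever $\omega_k+\omega_l=\omega_{k'}+\omega_{l'}$ with $\{k,l\}\ne\{k',l'\}$. The one-dimensional trap is non-resonant (Section S1).

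Let $1/\varepsilon$ be the scale of the particle number, and define

$$n_j=\varepsilon a\,n_R(\mathbf r_j),\quad p_j=\varepsilon aP(\mathbf r_j),\quad w_{jk}=R\phi_k(\mathbf r_j)^2/\varepsilon,\quad G_k=\sum_jw_{jk}n_j.$$

**Lemma.** For a non-resonant spectrum and any $g_c,g_R$, the correlator converges as $\Omega\to\infty$, uniformly on bounded time intervals, to

$$C(\mathbf r,\mathbf r',t)=\sum_kN_k(t)\phi_k(\mathbf r)\phi_k(\mathbf r'),\qquad N_k=\langle|b_k|^2\rangle-\tfrac12.\tag{3}$$

The amplitudes $b_k$ start in the vacuum and obey

$$db_k=\tfrac12(G_k-\gamma_k)b_k\,dt+\sqrt{D_k}\,dZ_k,\qquad \dot n_j=p_j-\Big[\gamma_R+\sum_kw_{jk}\big(I_k-\tfrac\varepsilon2\big)\Big]n_j.\tag{4}$$

Here $I_k=\varepsilon|b_k|^2$ and $D_k=(G_k+\gamma_k)/2$. The $Z_k$ are independent complex Wiener processes with $\langle|dZ_k|^2\rangle=dt$.

Equations (4) are a stochastic form of the Tang–Statz–deMars laser equations [19]. Theorems 1–3 refer to them, and Section 4C returns to finite $\Omega$.

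## 3. Coherence dynamics

### A. Two stages of coherence development

We first consider a continuous-wave (CW) pump. We let $\varepsilon\to0$ at fixed $w_{jk}$, $p_j>0$ and $n_j(0)>0$, and write $t=Ls$ with $L=\ln(1/\varepsilon)$. The dynamics is organized by the concave function

$$\Phi(I)=\sum_jp_j\ln\Big(\gamma_R+\sum_kw_{jk}I_k\Big)-\sum_k\gamma_kI_k.$$

For a set $A$ of modes, let $I^A$ maximize $\Phi$ over non-negative vectors supported in $A$. The net growth rate of mode $k$ in this state is $\lambda_k^A=\partial_k\Phi(I^A)$. Optimality means that $\lambda_k^A\le0$ for $k\in A$, with equality if $I_k^A>0$.

We now construct exponents $y_k\in[-1,0]$, which will describe $\ln I_k/L$. Start at $\tau_0=0$ with all $y_k=-1$. At time $\tau_i$, set $A_i=\{k:y_k(\tau_i)=0\}$ and continue with

$$y_k(s)=\max\{-1,\;y_k(\tau_i)+\lambda_k^{A_i}(s-\tau_i)\}.\tag{5}$$

The next time $\tau_{i+1}$ is the first at which a mode with $\lambda_k^{A_i}>0$ reaches zero. If there is no such mode, set $\tau_{i+1}=\infty$ and stop.

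**Theorem 1.** The construction stops after fewer than $2^K$ steps, at a global maximum of $\Phi$. Suppose that each maximizer $I^{A_i}$ is unique. Then, uniformly for $s$ in compact subsets of $(\tau_i,\tau_{i+1})$,

$$I(Ls)\to I^{A_i}\ \text{ in probability},\qquad \varepsilon N_k(Ls)\to I_k^{A_i}.$$

Wherever the denominator is non-zero, it follows that

$$g^{(1)}(\mathbf r,-\mathbf r,Ls)\to\frac{\sum_k\pi_kI_k^{A_i}\phi_k(\mathbf r)^2}{\sum_kI_k^{A_i}\phi_k(\mathbf r)^2}.\tag{6}$$

Uniqueness holds, for example, if the intensity patterns of the modes in $A_i$ are linearly independent on the pumped cells.

The transient thus consists of finitely many plateaus and ends in a steady state. Although noise seeds every mode, the switching times $L\tau_i$ are deterministic to leading order, so the switches survive averaging over realizations. They are also independent of the initial reservoir. The theorem includes spatial hole burning, which can leave several modes occupied.

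### B. Collapses and revivals under a ring pump

As in the simulations of Ref. [4], we represent a ring by a one-dimensional cut. In a trap $|x|<\ell/2$,

$$\phi_k=\sqrt{2/\ell}\,\sin[k\pi(x/\ell+\tfrac12)],\qquad \pi_k=(-1)^{k-1},\qquad \gamma_k=\gamma_c+\Gamma k^2,$$

where $\Gamma=2\beta\omega_1>0$. We place a thin ring, one cell on each side, at a distance $\ell/2m$ from the walls. Here $m$ is an integer with $2\le m\le K$.

The two cells act as one reservoir, with total content $n$ and total pump $p$. The gains are $G_k=\alpha_kwn$, where $w=2R/\varepsilon\ell$, $\alpha_k=\sin^2k\theta$ and $\theta=\pi/2m$. Define

$$\nu_k=\frac{\gamma_k}{\alpha_k},\qquad \sigma_k=\frac{\gamma_{k+1}-\gamma_k}{\alpha_{k+1}-\alpha_k}=\frac{(2k+1)\Gamma}{\sin\theta\,\sin[(2k+1)\theta]}\quad(k<m).\tag{7}$$

Mode $k$ reaches threshold at $wn=\nu_k$, and mode $k+1$ outgrows it when $wn>\sigma_k$. Let $q$ be the mode of lowest threshold, which we assume to be unique. Then $q\le m$, and $P/P_{th}=wp/\gamma_R\nu_q$.

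**Theorem 2.** For $q\le k<m$, set

$$\frac{P_k}{P_{th}}=\frac{\sigma_k}{\nu_q},\qquad t_k=\frac{L}{\alpha_k\sigma_k-\gamma_k}.\tag{8}$$

Fix $P>P_{th}$, and let $M$ be the number of the powers $P_k$ below $P$. As $\varepsilon\to0$, the condensate forms in mode $q+M$ and then occupies $q+M-1,\dots,q$ in turn. It passes from $k+1$ to $k$ at time $t_k+o(L)$.

Fix a point $x$ that is not a node of $\phi_1,\dots,\phi_m$. Then $g^{(1)}(x,-x,t)\to(-1)^{k-1}$ while mode $k$ is occupied, and $g^{(1)}$ vanishes at a time $t_k+o(L)$ for each of the $M$ switches.

The limiting dynamics therefore has exactly $M$ complete collapses, each followed by a complete revival. The final state occupies a single mode and is coherent across the whole trap. None of these formulas depends on the cutoff $K$.

### C. Long-time coherence dynamics after a pulse

Following Ref. [4], we model a pulse as an initial reservoir with no further pumping. For the same ring, we set $\varepsilon=1$, $p=0$ and $n(0)=N_0$. The large parameter is now $L=\ln N_0$, with all rates fixed in an arbitrary unit of time.

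**Theorem 3.** Fix $0<s_0<1/\sigma_{m-1}$, $T>1/\sigma_1$, and $x$ as in Theorem 2. For large $N_0$, every mode with $\alpha_k>0$ satisfies

$$\ln N_k(t)=\alpha_kL-\gamma_kt+O(\ln L),\qquad 1\le t\le TL,\tag{9}$$

and the mean density decreases strictly at every point of the trap during this interval.

On $[s_0L,TL]$, the function $g^{(1)}(x,-x,t)$ has exactly $m-1$ zeros. They lie at

$$t_k'=L/\sigma_k+O(\ln L),\qquad k=m-1,\dots,1.\tag{10}$$

For bounded $t-t_k'$,

$$g^{(1)}(x,-x,t)=(-1)^{k-1}\tanh\big[\tfrac12(2k+1)\Gamma(t-t_k')\big]+o(1).\tag{11}$$

For $1/\sigma_1<s\le T$, $g^{(1)}(x,x',Ls)\to1$ for every pair of points inside the trap.

The occupation at $t_k'$ diverges with $N_0$ if and only if $k\ge q$. Thus $m-q$ collapses occur in a macroscopic condensate, as under a strong CW pump. The others occur in the faint tail of the emission.

## 4. Robustness of dynamical behavior

### A. Strength of the quench

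Theorem 2 gives a second threshold, $P_q>P_{th}$, below which there are no oscillations. Each further threshold $P_k$ adds one collapse *before* the existing ones and leaves their times unchanged. For $q<m$, the final state is reached at

$$t_{\rm QSS}=\frac{L}{\gamma_q\,[\min(P,P_q)/P_{th}-1]}+o(L).\tag{12}$$

Once oscillations appear, stronger pumping therefore no longer speeds up the final ordering. The reason is that the first condensate clamps the reservoir, so later modes grow at rates that the pump does not control. After a strong pulse, the collapse times depend on power only through $\ln N_0$.

Equation (8) also gives a relation with no free parameters. At $P=P_k$, the initial growth rate of the condensate is $\alpha_k\sigma_k-\gamma_k$. To leading order, *the time of a collapse equals the condensate formation time at the power where that collapse first appears*.

For example, take $m=3$ and $\Gamma=4\gamma_c$, so that $q=1$. One collapse appears above $1.2P_{th}$, at $t=L/\gamma_c$. A second appears above $4P_{th}$, at $t=L/(43\gamma_c)$.

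### B. Energy relaxation and excitonic fraction

The number of macroscopic collapses under strong pumping is

$$m-q=\#\Big\{1\le k<m:\ \kappa_k>\frac{\gamma_c}{\Gamma}\Big\},\qquad \kappa_k=\frac{(2k+1)\sin^2k\theta}{\sin\theta\,\sin[(2k+1)\theta]}-k^2>0.\tag{13}$$

It grows from $0$ to $m-1$ as $\Gamma/\gamma_c$ increases. This agrees with the increase with $\beta$ found numerically in Ref. [4]. A larger excitonic fraction reduces the radiative loss and strengthens relaxation, so Eq. (13) also has the trend observed as a function of detuning.

### C. Elastic interactions and finite mode spacing

**Corollary.** Fix any $M\ge1$, $0<\eta<1$, and values of $g_c$ and $g_R$, including zero. For either type of excitation, there are finite values of the other parameters for which the full Eqs. (1) and (2) give at least $M$ exact zeros of $g^{(1)}(x,-x,t)$. Before, between and after these zeros, $|g^{(1)}|$ rises above $1-\eta$.

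To see this, take $m=M+1$ and $\Gamma/\gamma_c$ large enough that $q=1$. In the CW case, also take $P>P_{m-1}$. For large $L$, Theorem 2 or 3 gives $M+1$ times at which $g^{(1)}$ alternates in sign and exceeds $1-\eta$ in magnitude. By the Lemma, these inequalities persist at large finite $\Omega$. So does the positivity of the density on the intervening interval (Section S1). Since $g^{(1)}$ is real and continuous, it vanishes between consecutive times.

## 5. Discussion & Conclusion

The results turn the mode-redistribution picture of Ref. [4] into explicit laws. The CW solution has a separate onset power, adds oscillations at early times, and ends the transient at a fixed time. The pulsed solution combines oscillating coherence with a monotonically decaying density. Each of these features was reported in the experiments.

The results also refine the description of the TCO stage as interaction-driven. Reservoir depletion and energy-dependent loss are sufficient, and the elastic terms $g_c$ and $g_R$ can be absent.

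The comparison with Ref. [4] remains qualitative. Those condensates are strongly blueshifted and lie outside the resolved-mode limit, so elastic interactions may well contribute to their partial collapses. The theorems do not cover free-flowing condensates or the degenerate spectrum of an exactly circular trap. We also give no numerical bounds on how large $\Omega$ and $L$ must be.

Small, high-quality traps with resolved modes are the natural setting for a quantitative test. There, the interference fringes should shift by half a period at every collapse, and the collapse times should obey the relation of Section 4A. After a pulse, the width in Eq. (11) would measure the energy relaxation rate directly.

## Supplemental Document

Below, $c$ and $C$ denote positive constants that do not depend on the large parameter. The quadratic variation of a martingale $\mathcal M$ is written $[\mathcal M]$.

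### S1. Reduction to resolved modes

The assumption $R\sum_k\phi_k^2\le\gamma_R$ gives $0\le n_j\le\max\{n_j(0),2p_j/\gamma_R\}$. The Hamiltonian terms conserve $\sum_k|c_k|^2$. The drift of this sum and the rate of its quadratic variation are therefore at most $C(1+\sum_k|c_k|^2)$. All its moments are bounded on bounded time intervals, uniformly in $\Omega$.

Set $b_k=e^{i\omega_kt}c_k$. The coefficients of the equations for $(b,n)$ are polynomially bounded, uniformly in $\Omega$, so the laws of the paths are tight. Applied to a smooth test function of compact support, the generator is a finite sum of terms $e^{i\Omega\mu t}f_\mu(b,n)$. By the Riemann–Lebesgue lemma, the time integrals of the terms with $\mu\ne0$ tend to zero, uniformly on compact sets of paths. Every limit point thus solves the martingale problem for the terms with $\mu=0$.

Because the frequencies are distinct, the gain, the reservoir potential and the noise covariance become diagonal. In Eq. (2), $|\psi|^2$ becomes $\sum_k|b_k|^2\phi_k^2$. By non-resonance, the surviving cubic terms are imaginary multiples of $|b_l|^2b_k$. We obtain Eq. (4) with an extra drift $-i\Theta_kb_k$, where $\Theta_k$ is a real function of $I$ and $n$.

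This system has locally Lipschitz coefficients and does not explode, so the limit is unique. Its law is invariant under a separate phase rotation of each $b_k$. Hence $\langle b_kb_l^*\rangle=0$ for $k\neq l$, and the moment bounds give Eq. (3). Multiplying $b_k$ and $dZ_k$ by $\exp(i\int\Theta_kdt)$ removes the extra drift without changing $|b_k|$. This proves the Lemma. ∎

In one dimension, a non-zero overlap requires $\pm k\pm l=\pm k'\pm l'$ for some choice of signs. Resonance requires $k^2+l^2=k'^2+l'^2$. Two pairs with equal sums and equal sums of squares coincide, so the trap is non-resonant.

Equation (4) also gives

$$\dot N_k=-\gamma_kN_k+\big\langle G_k(|b_k|^2+\tfrac12)\big\rangle,\qquad N_k(0)=0.\tag{S1}$$

Modes with gain therefore have $N_k>0$ for $t>0$, and modes without gain stay empty.

### S2. Proof of Theorem 1

The set $A_{i+1}$ contains the support of $I^{A_i}$ and a mode with $\lambda_k^{A_i}>0$. Thus $\Phi(I^{A_{i+1}})>\Phi(I^{A_i})$, and no set recurs. At the last step all $\lambda_k\le0$, which by concavity characterizes a global maximum.

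Fix $T$. All error terms below are understood in probability, uniformly for $t\le TL$.

*Bounds.* Itô's formula gives

$$dI_k=[(G_k-\gamma_k)I_k+\varepsilon D_k]\,dt+\sqrt{2\varepsilon D_kI_k}\,dB_k,$$

with independent real Wiener processes $B_k$. The stimulated terms cancel in $U=\sum_kI_k+\sum_jn_j$. Since $n$ is bounded,

$$dU\le(C-cU)\,dt+d\mathcal M,\qquad d[\mathcal M]\le C\varepsilon U\,dt.$$

It follows that $\langle U^2\rangle\le C$ at all times, and that $\mathcal M=o(1)$ by Doob's inequality. With probability tending to one, $U\le C$ on $[0,TL]$. The reservoir equation then gives $n_j\ge c$ and $|\dot n_j|\le C$.

*Logarithmic populations.* Put $\delta=L^{-1/2}$, $Y_k=\ln(I_k+\delta\varepsilon)$ and $u_k=\delta\varepsilon/(I_k+\delta\varepsilon)$. Then

$$dY_k=(G_k-\gamma_k+h_k)\,dt+d\mathcal M_k,\qquad h_k=-(G_k-\gamma_k)u_k+D_ku_k^2/\delta,$$

$$\frac{d[\mathcal M_k]}{dt}=\frac{2\varepsilon D_kI_k}{(I_k+\delta\varepsilon)^2}\le\frac{D_k}{2\delta}.$$

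Hence $\mathcal M_k=O(L^{3/4})$. Since $|G_k-\gamma_k|\le2D_k$, completing the square gives $h_k\ge-\delta D_k$. When $I_k\ge\varepsilon$, we have $u_k\le\delta$ and $|h_k|\le C\delta$.

Write $\Lambda_k(t',t)=\int_{t'}^t(G_k-\gamma_k)$. For $t_0\le t$, these estimates imply

$$Y_k(t)=\max\Big\{Y_k(t_0)+\Lambda_k(t_0,t),\ -L+\max_{t_0\le t'\le t}\Lambda_k(t',t)\Big\}+o(L).\tag{S2}$$

For the lower bound, integrate from $t_0$ or from $t'$, and use $Y_k\ge-L+\ln\delta$. For the upper bound, integrate from the last time in $[t_0,t]$ at which $I_k\le\varepsilon$, or from $t_0$ if there is none. In particular,

$$|Y_k(t)-Y_k(t_0)|\le C(t-t_0)+o(L).\tag{S3}$$

*Reservoir clamping.* We show by induction on $i$ that $Y_k(Ls)/L\to y_k(s)$. This holds at $s=0$. Assume it at $\tau_i$, and abbreviate

$$I^*=I^{A_i},\qquad \lambda_k=\lambda_k^{A_i},\qquad n_j^*=\frac{p_j}{\gamma_R+\sum_kw_{jk}I_k^*}.$$

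Let $H(u,v)=u-v-v\ln(u/v)\ge0$, with $H(u,0)=u$, and define

$$V=\sum_jH(n_j,n_j^*)+\sum_kH(I_k+\delta\varepsilon,I_k^*).$$

We have $G_k-\gamma_k=\lambda_k+\sum_jw_{jk}(n_j-n_j^*)$ and $\lambda_kI_k^*=0$. In $dV$, the terms $w_{jk}(n_j-n_j^*)(I_k-I_k^*)$ cancel between the two sums. This leaves

$$dV=\Big[-\sum_j\frac{p_j(n_j-n_j^*)^2}{n_jn_j^*}+\sum_k\lambda_kI_k-\sum_kI_k^*h_k+O(\varepsilon)\Big]dt+d\mathcal M-\sum_kI_k^*\,d\mathcal M_k.\tag{S4}$$

Moreover $V(L\tau_i)=o(L)$, because $y_k(\tau_i)=0$ on the support of $I^*$.

Fix $s'\in(\tau_i,\tau_{i+1})$. Choose $\eta>0$ so that $y_k\le-2\eta$ on $[\tau_i,s']$ for every mode with $\lambda_k>0$. Let $t_*$ be the first time after $L\tau_i$ at which such a mode has $Y_k\ge-\eta L$, capped at $Ls'$.

Before $t_*$, we have $\sum_k\lambda_kI_k\le C\varepsilon^\eta$. Integrating Eq. (S4) and using $V\ge0$ gives $\int|n-n^*|^2dt=o(L)$. By the Cauchy–Schwarz inequality,

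$$\int_{L\tau_i}^{t_*}|n-n^*|\,dt=o(L).\tag{S5}$$

Thus $\Lambda_k(t',t)=\lambda_k(t-t')+o(L)$, and Eq. (S2) reduces to Eq. (5) up to $t_*$. The level $-\eta L$ is therefore not reached, so $t_*=Ls'$ with probability tending to one. If $\tau_{i+1}$ is finite, Eq. (S3) extends the convergence to $\tau_{i+1}$. This completes the induction.

*Plateau populations.* Fix $\tau_i<s_1<s_2<s'<\tau_{i+1}$, and let $B=\{k\in A_i:\lambda_k=0\}$. On $[Ls_1,Ls']$, the convergence just proved gives $I_k\le\varepsilon^c$ for $k\notin B$ and $I_k\ge\varepsilon^{1/2}$ for $k\in B$.

By Eq. (S5), some unit interval in $[Ls_1,Ls_2]$ has $\int|n-n^*|\,dt=o(1)$. Since $\dot n$ is bounded, $n=n^*+o(1)$ throughout that interval. The drift of every $I_k$ is then $o(1)$ there, so $I$ is constant up to $o(1)$. Integrating the reservoir equation over the interval gives $\sum_kw_{jk}(I_k-I_k^*)=o(1)$ for every $j$.

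Any non-negative vector supported in $B$ for which these sums vanish satisfies the optimality conditions for $A_i$, and so equals $I^*$. By compactness, $I=I^*+o(1)$ and $V=o(1)$ on the unit interval.

From then until $Ls'$, both $h_k$ and $d[\mathcal M_k]/dt$ are $O(\varepsilon^{1/2})$ for $k\in B$, and $\sum_k\lambda_kI_k\le C\varepsilon^c$. By Eq. (S4), $V$ remains $o(1)$. Hence $I\to I^*$ uniformly on $[Ls_2,Ls']$. The bound on $\langle U^2\rangle$ gives convergence of the means, and Eq. (6) follows from Eq. (3). ∎

### S3. Proof of Theorem 2 and Eq. (13)

Modes above $m$ have no more gain than mode $m$, and strictly more loss. The $\sigma_k$ increase strictly, because $z/\sin z$ increases on $(0,\pi)$. Call mode $k$ a *leader* at $G\ge0$ if it maximizes $\alpha_kG-\gamma_k$. The unique leader is mode $1$ for $G<\sigma_1$, mode $k$ for $\sigma_{k-1}<G<\sigma_k$, and mode $m$ for $G>\sigma_{m-1}$. At $G=\sigma_k$, the leaders are $k$ and $k+1$.

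For $k<m$,

$$\alpha_{k+1}\nu_{k+1}=\alpha_k\nu_k+(\alpha_{k+1}-\alpha_k)\sigma_k,$$

so $\nu_{k+1}$ is a weighted mean of $\nu_k$ and $\sigma_k$. If $\sigma_k\ge\nu_k$, the same inequality therefore holds strictly at all later indices. Since $q$ is the unique minimizer of $\nu_k$, we obtain

$$\sigma_k<\nu_{k+1}<\nu_k\quad(k<q),\qquad \nu_k<\nu_{k+1}<\sigma_k\quad(q\le k<m).\tag{S6}$$

With one reservoir, $\Phi$ is maximized at fixed $\sum_k\alpha_kI_k$ by occupying only the available mode of lowest threshold. That mode clamps $wn$ at its threshold value.

Let $G(s)$ be the value of $wn$ on the plateaus, and let $\bar G(s)=s^{-1}\int_0^sG$. As long as $G$ is non-increasing, a mode that returns to the level $-1$ stays there. Equation (5) then reads

$$y_k(s)=\max\{-1,\,-1+s[\alpha_k\bar G(s)-\gamma_k]\}.$$

Once a condensate exists, the modes with $y_k=0$ are exactly the leaders at $\bar G(s)$.

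Initially $G=\nu_qP/P_{th}>\nu_q$. By Eq. (S6) and the definition of $M$, the first condensate is in mode $q+M$. Its formation lowers $G$ to $\nu_{q+M}$.

Suppose mode $k+1>q$ is occupied. Then $G=\nu_{k+1}<\sigma_k$, so $\bar G$ falls to $\sigma_k$ in finite time. At that moment mode $k$ reaches zero, which gives $s(\alpha_k\sigma_k-\gamma_k)=1$. Since $\nu_k<\nu_{k+1}$, it replaces mode $k+1$, and $G$ decreases again. Once mode $q$ is occupied, $\bar G$ decreases towards $\nu_q$, and Eq. (S6) shows that $q$ remains the leader.

All maximizers encountered are unique, so Theorem 1 applies. The zeros follow from the alternating parities and the continuity of $g^{(1)}$. The arrival time of mode $q$ is Eq. (12).

Finally, $\sigma_k>\nu_k$ is equivalent to $\kappa_k>\gamma_c/\Gamma$, so Eq. (S6) gives the count in Eq. (13). To see that $\kappa_k>0$, extend Eq. (7) to $\sigma_0$ by setting $\alpha_0=0$ and $\gamma_0=\gamma_c$. Then $\Gamma k^2=\sum_{l=0}^{k-1}(\alpha_{l+1}-\alpha_l)\sigma_l<\alpha_k\sigma_k$. ∎

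### S4. Proof of Theorem 3

Modes with $\alpha_k=0$ decouple and stay empty, so we omit them. Put $X_k=|b_k|^2$, $S(t)=w\int_0^tn$ and $U=n+\sum_kX_k$. The reservoir $n$ is non-increasing, and

$$dU=-\Big[\Big(\gamma_R-w\sum_k\alpha_k\Big)n+\sum_k\gamma_k\big(X_k-\tfrac12\big)\Big]dt+d\mathcal M,\qquad d[\mathcal M]\le CU(dS+dt).$$

The drift lies between $-CU$ and $C$. Since $n\le U$, Gronwall's inequality gives $\langle U^2\rangle\le CN_0^2e^{Ct}$.

Call an event *negligible* if its probability is $O(e^{-cL^2})$. By the Cauchy–Schwarz inequality, such an event contributes $O(e^{-cL^2})$ to $\langle X_k\rangle$ and $\langle nX_k\rangle$ for $t\le TL$, with a smaller $c$.

*Amplified seeds.* As in the theory of amplified noise [20], write $b_k=e^{(\alpha_kS-\gamma_kt)/2}\xi_k$. Then $\xi_k$ is a martingale starting from a vacuum Gaussian. Its quadratic variation on $[0,1]$ is

$$\tfrac12\int_0^1e^{-\alpha_kS+\gamma_kt}(\alpha_k\,dS+\gamma_k\,dt)\le C.$$

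Thus $\langle|\xi_k(1)|^2\rangle\ge\frac12$ and $\langle|\xi_k(1)|^4\rangle\le C$. By the exponential martingale inequality, the event $\sup_{t\le1}|\xi_k|>L$ is negligible.

*Late condensation.* Realizations that condense late amplify the weaker modes for longer, and could in principle dominate the averages. To bound them, fix $0<\alpha<1$ and let

$$F(X)=\int_0^1e^{-2Xv}v^{\alpha-1}(1-v)^{-\alpha}\,dv.$$

Integrating the $v$-derivative of $e^{-2Xv}v^\alpha(1-v)^{1-\alpha}$ gives $\frac12XF''+(X+\frac12)F'+\alpha F=0$. The behavior of the integrand near $v=0$ gives $F\ge c(1+X)^{-\alpha}$ and $X|F'|\le CF$.

Since $\alpha_m=1$, the drift of $F(X_m)$ is

$$-\alpha(wn+\gamma_m)F-2\gamma_mX_mF'\le(C-\alpha wn)F.$$

Hence $e^{\alpha S-Ct}F(X_m)$ is a supermartingale. For every stopping time $t_*\le1$,

$$\big\langle e^{\alpha S(t_*)}[1+X_m(t_*)]^{-\alpha}\big\rangle\le C.\tag{S7}$$

*Emptying of the reservoir.* Let $t_*$ be the first time at which $S\ge L^2$ or $U\ge2N_0$, capped at $1$. Then $[\mathcal M](t_*)\le CN_0L^2$, so $|\mathcal M|\le N_0^{2/3}$ up to $t_*$, outside a negligible event. Together with the bounds on the drift and on the initial seeds, this gives $cN_0\le U<2N_0$ up to $t_*$.

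By Eq. (S7) with $\alpha=\frac12$, the probability that $S(t_*)=L^2$ and $U(t_*)<2N_0$ is at most $CN_0^{1/2}e^{-L^2/2}$. There is therefore an event $\mathcal E$, with negligible complement, on which

$$S\le L^2,\qquad cN_0\le U\le2N_0,\qquad|\xi_k|\le L\qquad(0\le t\le1).$$

On $\mathcal E$, the monotonicity of $n$ gives $n\le2L^2/w$ on $[\frac12,1]$. Hence $\sum_kX_k\ge cN_0$ on that interval, and the reservoir equation gives $n(1)\le e^{-cN_0}$. Equation (S1) becomes

$$\dot N_k=-\gamma_kN_k+O(e^{-cL^2}),\qquad1\le t\le TL.\tag{S8}$$

*Mean occupations.* If $\alpha_k<1$, Eq. (S7) gives

$$\langle X_k(1)\mathbf 1_{\mathcal E}\rangle\le L^2\langle e^{\alpha_kS(1)}\mathbf 1_{\mathcal E}\rangle\le CL^2N_0^{\alpha_k}.$$

If $\alpha_k=1$, the same final bound follows from $X_k\le2N_0$.

Conversely, on $\mathcal E$ we have $cN_0\le\sum_kX_k(1)\le KL^2e^{S(1)}$. The moment bounds on $\xi_k$ give $\langle|\xi_k(1)|^2\mathbf 1_{\mathcal E}\rangle\ge\frac14$. Therefore $\langle X_k(1)\rangle\ge c(N_0/L^2)^{\alpha_k}$.

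These two bounds and Eq. (S8) prove Eq. (9). They also give $N_k\ge e^{-CL}$, so the error in Eq. (S8) is negligible relative to $N_k$. Every $N_k$ decreases strictly, and by Eq. (3) so does the density.

*Zeros.* By Eq. (9), the dominant mode at $t=Ls$ is the leader at $G=1/s$. Away from the values $s=1/\sigma_k$, one term dominates Eq. (3) exponentially in $L$, so there are no zeros. For $s>1/\sigma_1$, this term is the nodeless ground state.

Near $s=1/\sigma_k$, only modes $k$ and $k+1$ matter. Put $r(t)=\phi_k(x)^2N_k/[\phi_{k+1}(x)^2N_{k+1}]$. Then

$$(-1)^{k-1}g^{(1)}(x,-x,t)=\tanh\big(\tfrac12\ln r\big)+O(e^{-cL}),\qquad\frac{d\ln r}{dt}=(2k+1)\Gamma+O(e^{-cL}).$$

By Eq. (S8), the time derivative of the first remainder is also $O(e^{-cL})$. Zeros can occur only where $\ln r=O(e^{-cL})$, and there the left-hand side of the first equation is strictly increasing. It changes sign, so there is exactly one zero. Equation (9) locates it as in Eq. (10), and the last display gives Eq. (11).

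Finally, $\ln N_k(t_k')/L\to\alpha_k(1-\nu_k/\sigma_k)$. By Eq. (S6), this is positive for $k\ge q$ and negative for $k<q$. ∎
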